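\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Kant}{\mathsf{Kant}}
\newcommand{\FinKant}{\mathsf{FinKant}}
\newcommand{\FinStoch}{\mathsf{FinStoch}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\et}{\parallel}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cop}{copy}
\DeclareMathOperator{\diam}{diam}

\title{Divergences and Entropy on Metric Spaces:\\ a Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

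\begin{abstract}
A divergence on a category of channels is a measure of discrepancy that obeys a chain rule. We classify divergences, in the limit of many samples, on the category of metric spaces and channels that do not increase the Wasserstein distance.

On finite spaces and fully supported distributions, every divergence is asymptotically a supremum of explicit \emph{elementary} divergences. Up to scale these form a compact three-dimensional family, which contains the R\'enyi divergences, the Wasserstein distance, and interpolations between them. On complete separable metric spaces they are, with one trivial exception, all the additive lower semicontinuous divergences.

This gives an answer to Perrone's question about the entropy of atomless distributions. Up to the unit of length, exactly one elementary divergence has an entropy that extends Shannon's and is finite without atoms. This entropy recovers Rao's quadratic entropy at coarse resolution and differential entropy at fine resolution, and its maximum is the maximum entropy of Leinster and Roff.
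\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

There are two standard ways of comparing probability distributions. Information theory compares the probabilities that they give to the same outcome, as in relative entropy. Optimal transport asks how far mass must be moved, as in the Wasserstein distance $W$. We show that both arise from the same two axioms, and we determine everything else that does.

The main axiom is the one that Perrone \cite{perrone} uses to enrich categories of channels:
\begin{equation}\label{chain}
 D(f\circ p\et g\circ q)\le D(p\et q)+\sup_x D(f_x\et g_x).
\end{equation}
From such a $D$ he defines the entropy of a source as the divergence between two identical copies and two independent copies of it. He leaves two large problems open. One is to classify the divergences. The other comes from his observation that, on measurable spaces, all atomless distributions on $\R$ necessarily have the same entropy. He asks for a category in which their randomness can be measured, and suggests metric spaces \cite[Section~4.5]{perrone}.

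We impose \eqref{chain} on metric spaces, for the channels that do not increase $W$. The following expression then turns out to be fundamental:
\begin{equation}\label{bary}
 \begin{split}
 \Delta_{a,b,\lambda,\mu}(p\et q)\coloneqq\inf_r\Big(&a\,\KL(r\et p)+b\,\KL(r\et q)\\
 &+\lambda\,W(r,p)+\mu\,W(r,q)\Big).
 \end{split}
\end{equation}
We call a divergence \emph{elementary} if it has this form, or is a limiting case in which $r$ is pinned to $p$ or $q$, or is a multiple of a R\'enyi divergence of order greater than one. Our results are as follows.
\begin{itemize}
 \item For \emph{every} divergence $D$, the rate $\lim_n D(p^{\otimes n}\et q^{\otimes n})/n$ is the supremum of the elementary divergences below $D$. Here $p$ and $q$ have full support on a finite space. No continuity, finiteness or additivity is assumed (Theorem~\ref{main}).
 \item The lower semicontinuous divergences that are additive on independent sources are exactly the elementary ones, apart from the divergence that is infinite whenever $p\ne q$ (Theorem~\ref{additive}).
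 \item Up to the unit of length, only one of them has an entropy that extends Shannon's and is finite on atomless sources (Theorem~\ref{unique}). Several known measures of randomness can be read off from it (Theorem~\ref{entropy}).
\end{itemize}
Like all the examples of \cite{perrone}, our divergences compare channels by a supremum over inputs. For nonadditive divergences we determine the rate, and not the values on a single sample.

\paragraph{Previous work on divergences and geometry.}
The closest classification is due to Mu, Pomatto, Strack and Tamuz \cite{mpst}. On pairs with bounded likelihood ratio, they show that a finite additive divergence which decreases under all channels is a mixture of R\'enyi divergences; see also \cite{gt,ffht}. Invariance under all relabellings of the alphabet prevents such divergences from seeing any geometry, and it excludes $W$. Our proof does not use their theorem, but it shares their plan of deriving a classification from a conversion between many copies of two pairs. Baez and Fritz \cite{bf} characterize relative entropy categorically, and Sarkis and Zanasi \cite{sz} axiomatize the categories enriched by a given R\'enyi divergence. Inequality \eqref{chain} also appears as composability in differential privacy \cite{bo}. The form of Theorem~\ref{main} recalls Strassen's asymptotic spectrum \cite{strassen}.

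Some members of the family \eqref{bary} are known. For $\lambda=\mu=0$ it is a variational formula for R\'enyi divergences \cite{veh}, which underlies the barycentric divergences of \cite{mbv}. For $a=\mu=0$ it is the Lipschitz $\Gamma$-divergence of Dupuis and Mao \cite{dm}. That divergence was generalized in \cite{birrell,proximal}, where data processing and additivity properties are proved. We are not aware of earlier work on the whole family, or of a classification that includes both R\'enyi divergences and $W$.

Entropies sensitive to a metric were introduced by Rao \cite{rao} and by Leinster and Cobbold \cite{lc}, and maximized on compact spaces by Leinster and Roff \cite{lr}. The main tool that we borrow is Blackwell's approachability strategy for games with vector payoffs \cite{blackwell}.

\paragraph{Outline of this work.}
Section~\ref{background} describes the category. Section~\ref{divs} defines divergences on it and checks that the elementary ones are examples. Section~\ref{class} states the classification and reduces it to a simulation theorem, whose proof in Section~\ref{simul} is the core of the paper. Section~\ref{random} treats entropy. Appendix~\ref{app} contains the approximation that takes us from finite to infinite spaces.

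\section{Background: the Kantorovich category}\label{background}

\paragraph{Spaces and channels.}
Our metric spaces are nonempty, complete and separable, and \emph{short} means 1-Lipschitz. We write $tX$ for $X$ with its metric multiplied by $t>0$. Let $\Pm X$ be the set of Borel probability measures on $X$ with finite first moment. It carries the metric
\[
 W(p,q)=\inf_\pi\int d\,\mathrm d\pi=\sup_\varphi\int\varphi\,\mathrm d(p-q),
\]
where $\pi$ ranges over couplings and $\varphi$ over short real functions \cite{villani}.

A \emph{short channel} $f:X\to Y$ is a short map $x\mapsto f_x$ from $X$ to $\Pm Y$. It sends $p$ to $f\circ p=\int f_x\,p(\mathrm dx)$, and $W(f\circ p,f\circ q)\le W(p,q)$. Short channels form a category $\Kant$, the Kleisli category of the Kantorovich monad \cite{vb,fp}. We write $\FinKant$ for its full subcategory of finite spaces.

\paragraph{Parallel composition and copying.}
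The space $X\otimes Y$ is the cartesian product with the sum of the metrics. The map $\cop:X\to X\otimes X$ is 2-Lipschitz, so it belongs to the Markov category of all Lipschitz channels but in general not to $\Kant$. We impose \eqref{chain} only on short channels. Imposing it on all Lipschitz channels would make $D$ the same on $X$ and on $tX$.

\paragraph{Relative entropy and types.}
Logarithms are natural, and $0\cdot\infty=0$. We write $\KL$ for relative entropy and $D_\alpha$ for the R\'enyi divergence of order $\alpha\in(0,\infty]$, with the conventions of \cite{veh}. These are additive, weakly lower semicontinuous, and do not increase under measurable channels \cite{veh}.

For finite $X$, the \emph{type} $r_x$ of $x\in X^{\otimes n}$ is its empirical distribution. There are at most $(n+1)^{|X|}$ types. The $p^{\otimes n}$-probability of the type $r$ lies between $(n+1)^{-|X|}e^{-n\KL(r\et p)}$ and $e^{-n\KL(r\et p)}$ \cite[Chapter~11]{ct}. If $U_r$ is uniform on the sequences of type $r$, then
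\begin{equation}\label{types}
 n\,W(r_x,r_{x'})\le d(x,x'),\qquad W(U_r,U_{r'})\le n\,W(r,r').
\end{equation}
For the first inequality, pair the coordinates of $x$ and $x'$. For the second, take an optimal coupling with entries in $n^{-1}\mathbb Z$, write it as a pair of sequences, and apply the same random permutation to both.

\section{Divergences on the Kantorovich category}\label{divs}

\begin{definition}
A \emph{divergence} on $\Kant$, or on $\FinKant$, assigns to each space $X$ a function $D:\Pm X\times\Pm X\to[0,\infty]$ such that $D(p\et p)=0$ and \eqref{chain} holds for all short channels $f,g:X\to Y$.
\end{definition}

A \emph{pair} is a triple $E=(X,p,q)$ with $p,q\in\Pm X$, and $D(E)$ means $D(p\et q)$. We call $E$ \emph{regular} if $X$ is finite and both distributions have full support. Pairs are tensored componentwise. A divergence is \emph{additive} if $D(E\otimes F)=D(E)+D(F)$, and \emph{intrinsic} if isometric embeddings preserve it. Lower semicontinuity always refers to the metric $W$.

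\subsection{Basic inequalities}

\begin{lemma}\label{basic}
Every divergence has the following properties.
\begin{enumerate}
 \item Data processing: $D(f\circ p\et f\circ q)\le D(p\et q)$ for short $f$.
 \item Quasi-convexity: $D(\sum_jw_jp_j\et\sum_jw_jq_j)\le\max_jD(p_j\et q_j)$ for finite convex combinations.
 \item Subadditivity: $D(E\otimes F)\le D(E)+D(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) take $f=g$. For (ii), place the indices so far apart that $j\mapsto p_j$ and $j\mapsto q_j$ are short, and apply \eqref{chain} to $(w,w)$. For (iii), with $F=(Y,p',q')$, use the channels $x\mapsto\delta_x\otimes p'$ and $x\mapsto\delta_x\otimes q'$. Their values have divergence at most $D(F)$ by (i).
\end{proof}

In particular, $\sup_xD(f_x\et g_x)$ satisfies both enrichment conditions of \cite[Section~2]{perrone}. Moreover the \emph{regularization}
\[
 D^{\reg}(E)\coloneqq\lim_n\frac1nD(E^{\otimes n})=\inf_n\frac1nD(E^{\otimes n})
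\]
exists in $[0,\infty]$.

\subsection{Elementary divergences}

\begin{definition}\label{elem}
The \emph{elementary divergences} are the following, with all coefficients in $[0,\infty)$:
\begin{enumerate}
 \item $\Delta_{a,b,\lambda,\mu}$ as in \eqref{bary}, with $r$ ranging over $\Pm X$;
 \item $b\,\KL(p\et q)+\mu\,W(p,q)$ and $a\,\KL(q\et p)+\lambda\,W(p,q)$;
 \item $c\,D_\alpha(p\et q)$ and $c\,D_\alpha(q\et p)$, for $\alpha\in(1,\infty]$.
\end{enumerate}
\end{definition}

For example, $\Delta_{0,0,\lambda,\mu}=\min(\lambda,\mu)W$, and $\Delta_{\alpha,1-\alpha,0,0}=(1-\alpha)D_\alpha$ for $0<\alpha<1$ \cite{veh}. No parameter is redundant. Indeed, let $a,b>0$, and take $p=(1-s)\delta_x+s\delta_z$ and $q=(1-t)\delta_y+t\delta_z$ for three distinct points. Then $r=\delta_z$ is forced, and \eqref{bary} equals
\[
 -a\ln s-b\ln t+\lambda(1-s)\,d(x,z)+\mu(1-t)\,d(y,z).
\]

\begin{proposition}\label{examples}
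Each elementary divergence is a divergence on $\Kant$, and is additive, intrinsic and lower semicontinuous.
\end{proposition}

\begin{proof}
Let $C(r;p,q)$ be the quantity minimized in \eqref{bary}. We may let $r$ range over all Borel probability measures. Indeed, if $\lambda+\mu>0$ the additional measures have infinite cost. If $\lambda=\mu=0$, a finite infimum is attained at $p$, at $q$, or at a normalized geometric mean of them.

To prove \eqref{chain}, assume that its right side is finite. Choose $r$ optimal up to $\eps$ for $(p,q)$, and $h_x$ optimal up to $\eps$ for $(f_x,g_x)$. The cost is jointly Borel, so the Jankov--von Neumann theorem \cite{kechris} gives such a choice which is Borel outside an $r$-null set. The chain rule for $\KL$ and the shortness of $f$ give
\begin{align*}
 \KL(h\circ r\et f\circ p)&\le\KL(r\et p)+\int\KL(h_x\et f_x)\,r(\mathrm dx),\\
 W(h\circ r,f\circ p)&\le W(r,p)+\int W(h_x,f_x)\,r(\mathrm dx).
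\end{align*}
The same holds for $g$ and $q$. All four integrals are taken against $r$, so
\[
 C(h\circ r;f\circ p,g\circ q)\le C(r;p,q)+\int C(h_x;f_x,g_x)\,r(\mathrm dx),
\]
which implies \eqref{chain}.

For additivity, the cost of a measure on $X\otimes Y$ relative to two product measures is at least the sum of the costs of its marginals. Lemma~\ref{basic} gives the other inequality.

The last two properties are clear if $a=b=0$. Otherwise, say $a>0$. A measure of finite cost is then absolutely continuous with respect to $p$, so enlarging the space has no effect. If $(p_k,q_k)\to(p,q)$ and $C(r_k;p_k,q_k)$ is bounded, then $\KL(r_k\et p_k)$ is bounded and $(r_k)$ is tight. Passing to a weak limit proves lower semicontinuity, since $\KL$ and $W$ are weakly lower semicontinuous.

For kind (ii), the same computation with $r=p$, $h=f$, or with $r=q$, $h=g$, proves \eqref{chain}. For kind (iii), see \cite[Section~2.3.2]{perrone}. The other properties of these two kinds are standard.
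\end{proof}

\begin{lemma}\label{compact}
There is a family $(\Delta_\theta)_{\theta\in\Theta}$ of elementary divergences, with $\Theta$ compact, such that every elementary divergence is a nonnegative multiple of a member. For each regular pair $E$ the function $\theta\mapsto\Delta_\theta(E)$ is continuous, and it is positive if the two distributions differ.
\end{lemma}

\begin{proof}
Let $\Theta$ consist of a cube $[0,1]^3$ and two copies of $[1,\infty]$. The intervals parametrize $D_\alpha(p\et q)$ and $D_\alpha(q\et p)$. For the cube, put $C_\sigma(r,p)=(1-\sigma)\KL(r\et p)+\sigma W(r,p)$ and
\[
 \Delta_{(\sigma,\tau,t)}(p\et q)=\inf_r\left(\frac{C_\sigma(r,p)}{1-t}+\frac{C_\tau(r,q)}{t}\right)\qquad(0<t<1).
\]
At $t=1$ use $C_\tau(p,q)$, and at $t=0$ use $C_\sigma(q,p)$. This covers kinds (i) and (ii) up to scale, because \eqref{bary} vanishes if $a+\lambda=0$ or $b+\mu=0$.

Only continuity at $t=0,1$ needs an argument. Taking $r=p$ bounds the infimum by $C_\tau(p,q)/t$. As $t\to1$, a minimizer therefore has $C_\sigma(r,p)\to0$, and tends to $p$ uniformly in $\sigma$ and $\tau$. Since the infimum is at least $C_\tau(r,q)$, continuity follows. The case $t=0$ is symmetric.
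\end{proof}

\section{The classification}\label{class}

\subsection{General divergences}

Let $\mathcal S(D)$ be the set of elementary divergences $\Delta$ such that $\Delta(F)\le D(F)$ for all regular pairs $F$.

\begin{theorem}\label{main}
For every divergence $D$ on $\FinKant$ and every regular pair $E$,
\[
 D^{\reg}(E)=\sup_{\Delta\in\mathcal S(D)}\Delta(E).
\]
\end{theorem}

We deduce this from the following statement, which is proved in Section~\ref{simul}.

\begin{theorem}[Simulation]\label{simulation}
Let $E=(Y,p,q)$ and $F_1,\dots,F_k$ be regular pairs, with $p\ne q$. Suppose that
\begin{equation}\label{hyp}
 \max_i\Delta_\theta(F_i)>\Delta_\theta(E)\qquad\text{for all }\theta\in\Theta.
\end{equation}
Then $D^{\reg}(E)\le\max_iD(F_i)$ for every divergence $D$ on $\FinKant$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Additivity of the elementary divergences gives ``$\ge$''. For the converse, we may assume that the distributions of $E$ differ. Let $c$ be a real number larger than the supremum.

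For each $\theta$, the divergence $c\,\Delta_\theta/\Delta_\theta(E)$ is not in $\mathcal S(D)$. Hence there are a regular $F$ and a rational $\rho>0$ with $\rho D(F)\le c$ and $\rho\Delta_\theta(F)>\Delta_\theta(E)$. The last condition is open in $\theta$, so finitely many choices $(F_i,\rho_i)$ serve all of $\Theta$. Let $l$ be a common denominator of the $\rho_i$. Theorem~\ref{simulation}, applied to $E^{\otimes l}$ and the pairs $F_i^{\otimes l\rho_i}$, gives $l\,D^{\reg}(E)\le lc$.
\end{proof}

Perrone's divergences on $\FinStoch$ of the form \eqref{chain} are the divergences on $\FinKant$ that ignore the metric.

\begin{corollary}
If $D$ ignores the metric, then on regular pairs $D^{\reg}$ is a supremum of multiples of $D_\alpha(p\et q)$ and $D_\alpha(q\et p)$, with $\alpha\in(0,\infty]$.
\end{corollary}

\begin{proof}
For $\Delta\in\mathcal S(D)$, the limit of $\Delta(tX,p,q)$ as $t\to\infty$ lies between $\Delta$ and $D$. For kind (i), a positive $\lambda$ forces the minimizer towards $p$, and a positive $\mu$ forces it towards $q$. So for every kind the limit is either a multiple of a R\'enyi divergence, or infinite whenever $p\ne q$. In the latter case it is the supremum of all multiples of $\KL$.
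\end{proof}

\subsection{Additive divergences}

\begin{theorem}\label{additive}
Let $D$ be a divergence on $\Kant$.
\begin{enumerate}
 \item $D$ is elementary if and only if it is additive, lower semicontinuous, and finite on some pair of distinct distributions.
 \item $D$ is a supremum of elementary divergences if and only if it is intrinsic, lower semicontinuous, and equal to $D^{\reg}$.
\end{enumerate}
\end{theorem}

Every separable metric space embeds isometrically in $C[0,1]$, by the Banach--Mazur theorem. We use this together with the next lemma, proved in Appendix~\ref{app}.

\begin{lemma}\label{approx}
There are finite sets $S_k\subset C[0,1]$ and short channels $T_k:C[0,1]\to S_k$, whose values have full support, such that $T_k\circ p\to p$ for all $p\in\Pm(C[0,1])$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{additive}]
The ``only if'' directions follow from Proposition~\ref{examples}. Given a pair $E=(X,p,q)$, embed $X$ in $C[0,1]$ and let $E_k$ be the regular pair $(S_k,T_k\circ p,T_k\circ q)$. By data processing, every intrinsic lower semicontinuous divergence $D'$ satisfies
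\begin{equation}\label{finite}
 D'(E)=\sup_kD'(E_k).
\end{equation}
Such divergences are therefore determined by their values on regular pairs, and (ii) follows from Theorem~\ref{main}.

For (i), data processing along $T_k$ shows that $D$ is finite on some regular pair of distinct distributions. By Lemma~\ref{compact}, the set
\[
 \mathcal K=\{(c,\theta)\in[0,\infty)\times\Theta: c\,\Delta_\theta\in\mathcal S(D)\}
\]
is then compact. For regular $E$, let $\mathcal K_E$ be its closed subset where $c\,\Delta_\theta(E)=D(E)$. This is nonempty by Theorem~\ref{main}, and additivity gives $\mathcal K_{E\otimes F}\subseteq\mathcal K_E\cap\mathcal K_F$. So all the sets $\mathcal K_E$ have a common point. In other words, $D$ agrees with a single elementary divergence $\Delta$ on regular pairs. (Semicontinuity has not been used so far.)

For a general pair, $D(E)\ge\sup_k\Delta(E_k)=\Delta(E)$ by \eqref{finite}. For the reverse inequality, fix a dense sequence in $X$. Let $\psi_k$ send each point to the nearest of the first $k$ terms, breaking ties by index. By dominated convergence, $\psi_k\circ r\to r$ for all $r\in\Pm X$. Mixing $\psi_k\circ p$ and $\psi_k\circ q$ with a vanishing amount of the uniform distribution on those terms gives regular pairs. Data processing and lower semicontinuity then yield
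\begin{align*}
 D(p\et q)&\le\liminf_kD(\psi_k\circ p\et\psi_k\circ q)\\
 &\le\limsup_k\Delta(\psi_k\circ p\et\psi_k\circ q)\le\Delta(p\et q).
\end{align*}
In the last step the transport terms converge and the other terms do not increase; in \eqref{bary} one uses the competitor $\psi_k\circ r$.
\end{proof}

\begin{corollary}
An additive lower semicontinuous divergence on $\Kant$ that is symmetric, and finite on some pair of distinct Dirac measures, is a multiple of $W$.
\end{corollary}

\begin{proof}
An elementary divergence that is finite on a mutually singular pair has the form $\Delta_{a,b,\lambda,\mu}$ with $ab=0$, say $a=0$. It is a multiple of $W$ unless $b>0$ and $\lambda>\mu$. In that case let $u$ be uniform on two points $x,y$ at distance $t$. Then $D(u\et\delta_x)=\lambda t/2$ and $D(\delta_x\et u)\le b\ln2+\mu t/2$, contradicting symmetry for large $t$.
\end{proof}

\section{Simulating one pair from others}\label{simul}

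We now prove Theorem~\ref{simulation}. Write $F_i=(X_i,p_i,q_i)$. We may discard the pairs with $p_i=q_i$ and assume that $c\coloneqq\max_iD(F_i)$ is finite. For $r\in\Pm Y$ put
\[
 I(r)=\KL(r\et p),\qquad J(r)=\KL(r\et q),\qquad L(r)=J(r)-I(r).
\]
The function $L$ is affine, and $L(q)<0<L(p)$. Let $V\subset\R^Y$ be the affine space of vectors with sum one. For vectors $v$ with sum zero, let $\|v\|$ be the maximum of $\langle\varphi,v\rangle$ over short $\varphi$. This norm extends $W$ to a metric on $V$, and $p$ and $q$ are interior points of $\Pm Y\subset V$.

The idea is to build $E^{\otimes m}$ from about $m$ copies of the $F_i$, through repeated use of \eqref{chain}. It suffices to produce the two laws of the type. We read the samples in blocks, and keep two points of $V$. One is the eventual output if all remaining blocks are typical for the first distribution, and the other is the output if they are typical for the second. These points start at $p$ and $q$, and they must nearly meet at the end. Shortness lets each move only as far as the observed block is from being typical. In addition, the meeting point must not be reached too often under either distribution. These four constraints are dual to the four terms of \eqref{bary}.

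\subsection{A game}

For $r\in\Pm X_i$ let
\[
 K_i(r)=\big(\KL(r\et p_i),\ \KL(r\et q_i),\ W(r,p_i),\ W(r,q_i)\big).
\]
Fix an integer $N\ge2$ and put $C_0=2+\max_i\diam X_i$. Let $O_i$ be the finite set of points of $(N^{-1}\mathbb Z)^4$ within $C_0/N$ of $K_i(\Pm X_i)$ in the maximum norm.

A \emph{position} consists of a time $t\in\{0,\dots,N\}$ and a vector $z\in\R\times\R\times\R^Y\times\R^Y$. If $t<N$, a controller chooses an index $i$ and two vectors $e,e'$ of sum zero and norm one. An opponent then chooses an \emph{outcome} $(A,B,u,v)\in O_i$. The time advances by one, and $z$ increases by
\begin{equation}\label{increment}
 (A,\ B,\ p+ue,\ q+ve').
\end{equation}
The controller aims at the closed convex set
\[
 Z=\{(A,B,r,r):r\in\Pm Y,\ A\ge I(r),\ B\ge J(r)\},
\]
which contains the points $\zeta_r=(I(r),J(r),r,r)$. The game may start at any position $(t,t\zeta)$ with $\zeta\in Z$.

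\begin{lemma}\label{game}
There are a constant $C_1$, independent of $N$, and a strategy for the controller, depending only on the current position, with the following property. Put $\delta_N=C_1/\sqrt N$. Whenever the game ends at $z=(A,B,s,s')$, some $r\in\Pm Y$ satisfies
\[
 \|s/N-r\|\le\delta_N,\quad\|s'/N-r\|\le\delta_N,\quad
 A/N\ge I(r)-\delta_N,\quad B/N\ge J(r)-\delta_N.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{game}]
We follow Blackwell's projection argument. At the position $(t,z)$, choose $\zeta\in Z$ such that $t\zeta$ is closest to $z$ in the Euclidean norm $|\cdot|$. Write
\[
 \nu=t\zeta-z=(a,b,\varphi,\varphi'),\qquad\rho_t=|\nu|.
\]
Then $a,b\ge0$, because $Z$ is closed under increasing its first two coordinates. (At time zero, $\nu=0$.) The controller chooses $e$ and $e'$ to maximize $\langle\varphi,e\rangle$ and $\langle\varphi',e'\rangle$. Call the maxima $\lambda$ and $\mu$, and let $\Delta=\Delta_{a,b,\lambda,\mu}$. By \eqref{hyp}, the controller can choose $i$ with $\Delta(F_i)\ge\Delta(E)$.

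Let $r$ attain $\Delta(E)$, and let $w$ be the vector \eqref{increment} formed from any point of $K_i(\Pm X_i)$. Then
\begin{align*}
 \langle\nu,w\rangle&\ge\Delta(F_i)+\langle\varphi,p\rangle+\langle\varphi',q\rangle\\
 &\ge aI(r)+bJ(r)+\lambda\|r-p\|+\mu\|r-q\|+\langle\varphi,p\rangle+\langle\varphi',q\rangle\\
 &\ge\langle\nu,\zeta_r\rangle.
\end{align*}
The point $t\zeta+\zeta_r$ lies in $(t+1)Z$, and
\[
 |z+w-t\zeta-\zeta_r|^2=\rho_t^2-2\langle\nu,w-\zeta_r\rangle+|w-\zeta_r|^2\le\rho_t^2+|w-\zeta_r|^2.
\]
The last term is bounded, and the actual increment is within $O(1/N)$ of such a $w$. So $\rho_{t+1}\le(\rho_t^2+C^2)^{1/2}+C/N$, with $C$ independent of $N$. Since the distance is zero at the start, induction gives $\rho_t\le C\sqrt t+Ct/N$. Thus $z/N$ ends within $2C/\sqrt N$ of $Z$, and the claim follows by equivalence of norms.
\end{proof}

\subsection{Rare events}

The game will give upper bounds on the probabilities of types. We also need to produce types with very large or very small likelihood ratio. This is where the R\'enyi divergences of order greater than one enter.

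\begin{lemma}\label{rare}
Let $r\in\Pm Y\setminus\{p,q\}$ with $L(r)\ne0$, and let $d_0>0$. For large $n$ there are distributions $\tilde p,\tilde q$ on two points $0,1$ at distance $nd_0$ such that $D(\tilde p\et\tilde q)\le nc$ and
\[
 \tilde p(1)=e^{-nI(r)+o(n)},\qquad\tilde q(1)=e^{-nJ(r)+o(n)}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{rare}]
By symmetry assume $L(r)>0$. Define $I_i$ and $L_i$ for $F_i$ as $I$ and $L$ were defined for $E$. We claim that the convex hull of the points $(I_i(s),L_i(s))$, for all $i$ and $s\in\Pm X_i$, contains a point $(I',L')$ with $I'<I(r)$ and $L'>L(r)$.

Otherwise, separation gives $\sigma,\tau\ge0$, not both zero, such that
\[
 \tau L_i(s)-\sigma I_i(s)\le\tau L(r)-\sigma I(r)\qquad\text{for all $i$ and $s$.}
\]
Taking $s=p_i$ excludes $\tau=0$, so let $\tau=1$. By the Gibbs variational formula, the maximum of $L_i-\sigma I_i$ is $D_\alpha(F_i)$, where $\alpha=1+1/\sigma\in(1,\infty]$. The same formula holds for $E$. Hence $\max_iD_\alpha(F_i)\le D_\alpha(E)$, contradicting \eqref{hyp}.

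Write $(I',L')=\sum_j\pi_j(I_{i_j}(s_j),L_{i_j}(s_j))$ with positive weights. The product of the pairs $F_{i_j}^{\otimes\lfloor\pi_jn\rfloor}$ has divergence at most $nc$. In each factor fix a type nearest to $s_j$, and let $G$ be the event that all these types occur. Its two probabilities are $e^{-nI'+o(n)}$ and $e^{-n(I'+L')+o(n)}$. Now output $1$ with probability
\[
 e^{-n(I(r)-I')}1_G+e^{-nJ(r)}.
\]
This is exponentially small for all inputs, so the channel is short for large $n$. The output has the required exponents because $J(r)>I(r)$ and $I(r)+L'>J(r)$.
\end{proof}

\subsection{Approximate simulation}

For $s\in V$ within $\delta$ of $\Pm Y$, let $I_\delta(s)$ and $J_\delta(s)$ be the minima of $I$ and $J$ over the points of $\Pm Y$ within $\delta$ of $s$. Below, $p$ and $q$ are regarded as points of $V$.

\begin{lemma}\label{rough}
Let $\delta>0$, and let $R\subset\Pm Y\setminus\{p,q\}$ be a finite set on which $L\ne0$. There are an integer $N$, a finite set $S\subset V$ containing $p,q$ and lying within $\delta$ of $\Pm Y$, and points $\omega_r\in V$ for $r\in R$, at distance at least $\diam Y$ from $S$ and from each other, with the following property.

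Put $\Omega=S\cup\{\omega_r:r\in R\}$ and $M=Nn$. For all large $n$ there are distributions $P,Q$ on the space $M\Omega$ such that:
\begin{enumerate}
 \item $D(P\et Q)\le M(c+\delta)$;
 \item $P(p)\to1$ and $Q(q)\to1$;
 \item $P(s)\le e^{-M(I_\delta(s)-\delta)}$ and $Q(s)\le e^{-M(J_\delta(s)-\delta)}$ for $s\in S$;
 \item $P(\omega_r)=e^{-MI(r)+o(M)}$ and $Q(\omega_r)=e^{-MJ(r)+o(M)}$ for $r\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{rough}]
Fix a large $N$ and use the strategy of Lemma~\ref{game}. Consider the positions reachable from $(0,0)$, or from $(t,t\zeta_r)$ with $r\in R$ and $t<N$. There are finitely many, and they do not depend on $n$. To each position $(t,z)$, with $z=(A,B,s,s')$, attach the points
\[
 y=\frac{s+(N-t)p}{N},\qquad y'=\frac{s'+(N-t)q}{N}
\]
of $V$. The move \eqref{increment} changes them by $ue/N$ and $ve'/N$. Let $S$ be the set of all these points. Outcomes with $u=0$, and outcomes with $v=0$, are always available. So every point of $S$ is attached to a final position, and lies within $\delta_N$ of $\Pm Y$. Choose the $\omega_r$ as in the statement.

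Put $w_1=W(p_1,q_1)$ and $\ell=\lceil6\delta_NM/w_1\rceil$. By backward induction we construct, for each position, distributions $P_{t,z},Q_{t,z}$ on $M\Omega$ such that $1-P_{t,z}(y)$ and $1-Q_{t,z}(y')$ are exponentially small in $n$, and
\begin{equation}\label{cost}
 D(P_{t,z}\et Q_{t,z})\le(N-t)nc+\ell c.
\end{equation}

\emph{Final positions.} Here $\|y-y'\|\le2\delta_N$. For $x\in X_1^{\otimes\ell}$, let $\chi(x)$ be $3W(r_x,p_1)/w_1-1$, truncated to $[0,1]$. By \eqref{types} and the choice of $\ell$, the channel $x\mapsto(1-\chi(x))\delta_y+\chi(x)\delta_{y'}$ is short. Apply it to $F_1^{\otimes\ell}$. Up to exponentially small probability, $\chi=0$ under the first distribution and $\chi=1$ under the second.

\emph{Earlier positions.} Let the controller choose $(i,e,e')$. For $x\in X_i^{\otimes n}$ and a uniform random number $\xi\in[0,1)$, define
\begin{gather*}
 A(x)=\frac{\lfloor N\,\KL(r_x\et p_i)\rfloor}{N},\qquad
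 u(x,\xi)=\frac{\lfloor Nu_0(x)+\xi\rfloor}{N},\\
 \text{where}\quad u_0(x)=\Big(1-\frac1N\Big)\Big(W(r_x,p_i)-\frac1N\Big)_+.
\end{gather*}
Define $B(x)$ and $v(x,\xi)$ in the same way from $q_i$. These four numbers form an outcome in $O_i$, which leads to a position $(t+1,z(x,\xi))$. Set
\[
 f_x=\mathbb E_\xi\,P_{t+1,z(x,\xi)},\qquad g_x=\mathbb E_\xi\,Q_{t+1,z(x,\xi)}.
\]
The space $M\Omega$ has diameter $O(n)$. By induction, each $P_{t+1,z'}$ is therefore within $o(1)$ of the Dirac measure at its point $y$. Using the same $\xi$ for $x$ and $x'$, we get, uniformly,
\begin{align*}
 W(f_x,f_{x'})&\le n\,\mathbb E_\xi|u(x,\xi)-u(x',\xi)|+o(1)\\
 &=n\,|u_0(x)-u_0(x')|+o(1)\le\Big(1-\frac1N\Big)d(x,x')+o(1).
\end{align*}
Nonzero distances in $X_i^{\otimes n}$ are bounded below independently of $n$. Hence $f$ is short for large $n$, and so is $g$. Define $P_{t,z}=f\circ p_i^{\otimes n}$ and $Q_{t,z}=g\circ q_i^{\otimes n}$. Quasi-convexity and \eqref{chain} give \eqref{cost}. Concentration persists because $u\ne0$ has exponentially small probability under $p_i^{\otimes n}$, and $v\ne0$ under $q_i^{\otimes n}$.

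By the method of types, the outcome $(A,B,u,v)$ has probability at most $e^{-nA+o(n)}$ under the first distribution, and at most $e^{-nB+o(n)}$ under the second.

\emph{The points $\omega_r$.} For $r\in R$, define further pairs $(P^r_t,Q^r_t)$ backwards, starting from $P^r_N=Q^r_N=\delta_{\omega_r}$. At time $t<N$ take the pair of Lemma~\ref{rare}, with $d_0=N\diam\Omega$. Continue with $(P^r_{t+1},Q^r_{t+1})$ on the outcome $1$, and with $(P_{t,t\zeta_r},Q_{t,t\zeta_r})$ on the outcome $0$. Every channel from this two-point space to $M\Omega$ is short. So \eqref{chain} and \eqref{cost} give
\[
 D(P^r_t\et Q^r_t)\le(N-t+1)nc+\ell c.
\]

Let $(P,Q)$ be the average of $(P_{0,0},Q_{0,0})$ and the pairs $(P^r_0,Q^r_0)$. Property (i) holds if $N$ was chosen large enough. Property (ii) holds because the outcome $1$ is rare. The point $\omega_r$ is reached exactly after $N$ outcomes $1$, which gives (iv).

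Finally, the game is entered at $(t,t\zeta_r)$ with probabilities $e^{-ntI(r)+o(n)}$ and $e^{-ntJ(r)+o(n)}$. Multiplying along a play, a final position $(A,B,s,s')$ is reached with probabilities at most $e^{-nA+o(n)}$ and $e^{-nB+o(n)}$. The output is then $s/N$ or $s'/N$. The number of plays does not depend on $n$, so Lemma~\ref{game} gives (iii) provided that $\delta_N<\delta$.
\end{proof}

\subsection{Exact simulation}

Since $D$ need not be continuous, we must produce $E^{\otimes m}$ exactly. The bounds in Lemma~\ref{rough}(iii) say nothing close to $p$ and $q$, so we first collapse small neighbourhoods of these points.

\begin{lemma}\label{collapse}
For each $\eps>0$ there are $\kappa,\delta_0>0$ and a $(1+\eps)$-Lipschitz map $G:V\to V$, fixing $p$ and $q$, with the following property. If $\delta\le\delta_0$ and $s$ is within $\delta$ of $\Pm Y$, then $G(s)\in\Pm Y$ and
\begin{align*}
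 (1+2\eps)(I_\delta(s)-\delta)&\ge I(G(s))+2\kappa&&\text{unless }G(s)=p,\\
 (1+2\eps)(J_\delta(s)-\delta)&\ge J(G(s))+2\kappa&&\text{unless }G(s)=q.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{collapse}]
For $\rho>0$ let $G_p(p+x)=p+(1-\rho/\|x\|)_+\,x$. This moves each point by at most $\rho$ towards $p$, and it is short. To see this, let $\|x\|\ge\|x'\|$, with coefficients $h\ge h'$. If $\|x'\|\le\rho$, the images are at distance $(\|x\|-\rho)_+\le\|x-x'\|$. Otherwise,
\begin{align*}
 \|hx-h'x'\|&\le h\|x-x'\|+(h-h')\|x'\|\\
 &=h\|x-x'\|+(1-h)(\|x\|-\|x'\|)\le\|x-x'\|.
\end{align*}
Define $G_q$ similarly. Fix a Lipschitz function $\chi:V\to[0,1]$ equal to $1$ near $p$ and to $0$ near $q$, and put $G=\chi G_p+(1-\chi)G_q$. Its Lipschitz constant is at most $1+2\rho\operatorname{Lip}\chi$, and it maps $\Pm Y$ into the interior of $\Pm Y$.

On the fixed neighbourhood of $p$ where $\chi=1$, convexity gives $I\circ G\le I$. On the rest of $\Pm Y$, the function $I$ is bounded away from zero, and $G$ tends uniformly to the identity as $\rho\to0$. So for small $\rho$ we have $I\circ G\le(1+\eps)I$ on $\Pm Y$, and likewise for $J$. Fix such a $\rho$, small enough also that $G$ is $(1+\eps)$-Lipschitz and constant on the $\rho$-balls around $p$ and $q$.

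For small $\delta$ we have $G(s)\in\Pm Y$. Suppose that $G(s)\ne p$, and let $r$ attain $I_\delta(s)$. If $\delta\le\rho/2$, then $\|r-p\|\ge\rho/2$, so $I(r)$ is at least a fixed positive number. Also $I(G(s))\le(1+\eps)I(r)+o(1)$ as $\delta\to0$, uniformly in $s$. The first inequality follows, and the second is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simulation}]
Fix $\eps>0$ and take $G,\kappa,\delta_0$ from Lemma~\ref{collapse}. Call $\tau\in\Pm Y$ \emph{high} if $L(\tau)\ge L(p)+\kappa$, \emph{low} if $L(\tau)\le L(q)-\kappa$, and \emph{central} otherwise.

If $\tau$ is high, then $r=(\tau+2\eps p)/(1+2\eps)$ satisfies
\begin{equation}\label{margin}
 (1+2\eps)I(r)<I(\tau),\qquad(1+2\eps)L(r)>L(\tau),
\end{equation}
by strict convexity of $I$ and because $L(p)>0$. By compactness there is a finite set $R_+$ of such points $r$ so that every high $\tau$ satisfies \eqref{margin} for some $r\in R_+$, with a margin independent of $\tau$. Each $r\in R_+$ differs from $p$ and $q$, and has $(1+2\eps)L(r)>L(p)+\kappa$. Construct $R_-$ symmetrically for the low points. Apply Lemma~\ref{rough} with $R=R_+\cup R_-$ and $\delta\le\delta_0$, and put $m=\lfloor M/(1+2\eps)\rfloor$. From now on $n$ is large, and types have length $m$.

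\emph{Supplies and demands.} Merge the points of $S$ that have the same image under $G$. Each $s\in G(S)$, and each $\omega_r$, then has a \emph{supply} $\mathbf v\in[0,\infty)^2$, consisting of its masses under $P$ and $Q$. Each type $\tau$ has a \emph{demand}, consisting of its probabilities under $p^{\otimes m}$ and $q^{\otimes m}$. We will split the supplies into nonnegative scalar multiples that meet all demands exactly.

Define the \emph{slope} of $(v_1,v_2)$ to be $m^{-1}\ln(v_1/v_2)\in[-\infty,\infty]$. The demand of $\tau$ has slope $L(\tau)$. A vector whose slope lies between the slopes of two others is a nonnegative combination of them.

By Lemmas~\ref{rough} and~\ref{collapse}, the first coordinate of $\mathbf v_s$ is at most $|S|e^{-m(I(s)+2\kappa)}$ for $s\ne p$. The second is at most $|S|e^{-m(J(s)+2\kappa)}$ for $s\ne q$. In particular, $\mathbf v_p$ has slope at least $L(p)+2\kappa-o(1)$, and $\mathbf v_q$ has slope at most $L(q)-2\kappa+o(1)$. The supply of $\omega_r$ has slope $(1+2\eps)L(r)+o(1)$.

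\emph{Meeting the demands.} First send the whole supply of each $s\in G(S)\setminus\{p,q\}$ to a nearest type. By the bounds above, this covers at most half of either coordinate of any demand. The remaining demand $\mathbf d_\tau$ thus has slope $L(\tau)+O(1/m)$.

For a high type $\tau$, choose $r\in R_+$ as in \eqref{margin} and write
\[
 \mathbf d_\tau=\beta\,\mathbf v_{\omega_r}+\gamma\,\mathbf v_q,\qquad\beta,\gamma\ge0.
\]
The first coordinate gives $\beta\le e^{-mI(\tau)}/P(\omega_r)$, and the second gives $\gamma\le e^{-mJ(\tau)}/Q(q)$. Both bounds are exponentially small, uniformly in $\tau$, by \eqref{margin} and because $J(\tau)\ge L(\tau)>L(p)$. Treat low types symmetrically, using $R_-$ and $\mathbf v_p$. There are only polynomially many types, so this uses a vanishing fraction of each supply.

Let $\mathbf v_+$ be the total supply left at $p$ and at the $\omega_r$ with $r\in R_+$. Define $\mathbf v_-$ from $q$ and $R_-$. The slope of each central demand lies strictly between their slopes, so
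\[
 \mathbf d_\tau=\beta_\tau\mathbf v_++\gamma_\tau\mathbf v_-,\qquad\beta_\tau,\gamma_\tau\ge0.
\]
Total supply and total demand were both $(1,1)$. Hence the central demands sum to $\mathbf v_++\mathbf v_-$, and linear independence gives $\sum\beta_\tau=\sum\gamma_\tau=1$. Split each summand of $\mathbf v_+$ in the proportions $\beta_\tau$, and each summand of $\mathbf v_-$ in the proportions $\gamma_\tau$.

\emph{Shortness.} We have built a channel from $\Omega$ to types. Following it by $\tau\mapsto U_\tau$ gives a channel $T:M\Omega\to Y^{\otimes m}$ with $T\circ P=p^{\otimes m}$ and $T\circ Q=q^{\otimes m}$.

For $s\in S$, the type produced from $s$ converges to $G(s)$ in probability. If $G(s)\ne p,q$, this holds by construction. If $G(s)=p$, it follows from $P(p)\,T_s\le p^{\otimes m}$ and $P(p)\to1$, and similarly for $q$. So for distinct $s,s'$ in the fixed finite set $S$, \eqref{types} gives
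\[
 W(T_s,T_{s'})\le m\big((1+\eps)\|s-s'\|+o(1)\big)\le M\|s-s'\|.
\]
If one of the two points is some $\omega_r$, their distance in $M\Omega$ is at least the diameter of $Y^{\otimes m}$. Thus $T$ is short.

Data processing now gives $D(E^{\otimes m})\le M(c+\delta)$. Therefore $D^{\reg}(E)\le(1+2\eps)(c+\delta)$, and we let $\delta$ and $\eps$ tend to zero.
\end{proof}

\section{Measures of randomness on metric spaces}\label{random}

Following \cite{perrone}, the \emph{entropy} of $p\in\Pm X$ with respect to $D$ is
\[
 H_D(p)\coloneqq D(\cop\circ\,p\et p\otimes p).
\]
For $\lambda>0$, write $\Gamma_\lambda=\Delta_{0,1,\lambda,0}$ for the Dupuis--Mao divergence and $H_\lambda$ for its entropy:
\[
 H_\lambda(p)=\inf_{r\in\Pm(X\otimes X)}\Big(\KL(r\et p\otimes p)+\lambda\,W(r,\cop\circ\,p)\Big).
\]
Changing $\lambda$ is the same as changing the unit of length. By Proposition~\ref{examples}, $H_\lambda$ is additive on independent sources and does not increase under short maps.

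\subsection{Uniqueness}

\begin{theorem}\label{unique}
Let $D$ be an additive lower semicontinuous divergence on $\Kant$. Then $D=\Gamma_\lambda$ for some $\lambda>0$ if and only if both of the following hold:
\begin{enumerate}
 \item $H_D$ is finite on some atomless distribution;
 \item the entropy of a fair coin, with outcomes at distance $t$, tends to $\ln2$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathrm{Rao}(p)=\iint d(x,y)\,p(\mathrm dx)\,p(\mathrm dy)$ be the quadratic entropy. The function $d$ is short on $X\otimes X$. Hence $W(r,p\otimes p)\ge\mathrm{Rao}(p)$ for every $r$ carried by the diagonal. Equality holds for $r=\cop\circ\,p$, by moving $(x,y)$ to $(x,x)$.

Thus $H_\lambda\le\lambda\,\mathrm{Rao}$, which is finite. On a finite space, $H_\lambda(p)$ is at most $\KL(\cop\circ\,p\et p\otimes p)$, the Shannon entropy. As $\lambda\to\infty$ the minimizers must tend to $\cop\circ\,p$, so $H_\lambda(p)$ tends to the Shannon entropy by lower semicontinuity. Hence $\Gamma_\lambda$ satisfies both conditions.

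Conversely, for atomless $p$ the measures $\cop\circ\,p$ and $p\otimes p$ are mutually singular. By (i) and Theorem~\ref{additive}, $D=\Delta_{a,b,\lambda,\mu}$ with $ab=0$. If $b=0$, then $H_D$ equals $\mu\,\mathrm{Rao}$ when $a>0$, and $\min(\lambda,\mu)\,\mathrm{Rao}$ when $a=0$. This is linear in $t$ on the coin, contradicting (ii). So $a=0$ and $b>0$.

Since $H_D\ge\min(\lambda,\mu)\,\mathrm{Rao}$, condition (ii) forces $\lambda\mu=0$. If $\lambda=0$, then $D=0$, which is excluded. Hence $D=b\,\Gamma_\lambda$ with $\lambda>0$, and (ii) gives $b=1$.
\end{proof}

\subsection{Particular entropies as limits}

Let $Z_\lambda(x)=\int e^{-\lambda d(x,y)}p(\mathrm dy)$. The similarity-sensitive entropies of orders one and two \cite{lc,lr} are
\[
 S_1(p)=-\int\ln Z_\lambda\,\mathrm dp,\qquad S_2(p)=-\ln\int Z_\lambda\,\mathrm dp.
\]
For compact $X$, the main theorem of \cite{lr} implies that a single measure maximizes both, and that the two maxima coincide. Their value is called the \emph{maximum entropy} of $\lambda X$.

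\begin{theorem}\label{entropy}
For all $p\in\Pm X$ and $\lambda>0$, we have $S_2(p)\le H_\lambda(p)\le S_1(p)$. Moreover:
\begin{enumerate}
 \item $H_\lambda(p)/\lambda\to\mathrm{Rao}(p)$ as $\lambda\to0$.
 \item If $X$ is finite, $H_\lambda(p)$ tends to the Shannon entropy as $\lambda\to\infty$.
 \item If $X$ is compact, $\max_pH_\lambda(p)$ is the maximum entropy of $\lambda X$.
 \item Let $X$ be Euclidean $\R^k$, with unit ball of volume $v_k$. If $p$ has a bounded density $\rho$, then as $\lambda\to\infty$,
 \[
  H_\lambda(p)=k\ln\lambda-\ln(k!\,v_k)-\int\rho\ln\rho+o(1).
 \]
\end{enumerate}
\end{theorem}

For example, \cite{perrone} points out that the normal distributions of variance $100$ and $1$ have the same entropy as measures on a measurable space. Here both have finite entropy, and the difference tends to $\ln10$.

\begin{proof}
Let $\Phi:X\otimes X\to\R$ be $\lambda$-Lipschitz and bounded above. The Gibbs inequality and the dual formula for $W$ give, as in \cite{dm},
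\begin{equation}\label{dual}
 H_\lambda(p)\ge\int\Phi(x,x)\,p(\mathrm dx)-\ln\int e^\Phi\,\mathrm d(p\otimes p).
\end{equation}
Taking $\Phi=-\lambda d$ yields $H_\lambda\ge S_2$. For the upper bound, let $r$ have density $e^{-\lambda d(x,y)}/Z_\lambda(x)$ with respect to $p\otimes p$. Its first marginal is $p$, so $W(r,\cop\circ\,p)\le\int d\,\mathrm dr$. Also $\KL(r\et p\otimes p)=S_1(p)-\lambda\int d\,\mathrm dr$. Hence $H_\lambda\le S_1$.

Jensen's inequality gives $S_1\le\lambda\,\mathrm{Rao}$, and dominated convergence gives $S_2/\lambda\to\mathrm{Rao}$ as $\lambda\to0$. This proves (i). We saw (ii) in the proof of Theorem~\ref{unique}, and (iii) follows from the two bounds and \cite{lr}.

For (iv), let $\rho_\lambda$ be the convolution of $\rho$ with the probability density $\lambda^ke^{-\lambda|x|}/(k!\,v_k)$. Then $\rho_\lambda\to\rho$ in $L^1$. Put $h_\lambda=H_\lambda(p)-k\ln\lambda+\ln(k!\,v_k)$.

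Apply \eqref{dual} to $\Phi(x,y)=\psi(x)-(\lambda-K)|x-y|$, where $\psi$ is bounded and $K$-Lipschitz. This gives
\[
 \liminf_{\lambda\to\infty}h_\lambda\ge\int\psi\rho-\ln\int e^\psi\rho^2.
\]
By bounded approximation almost everywhere, the same holds for all bounded measurable $\psi$. Take $\psi=-\ln\max(\rho,\eta)$, so that $\int e^\psi\rho^2\le1$. Letting $\eta\to0$ gives $\liminf h_\lambda\ge-\int\rho\ln\rho$.

On the other hand, $H_\lambda\le S_1$ says that $h_\lambda\le-\int\rho\ln\rho_\lambda$. It remains to show that $\ln\rho_\lambda$ is uniformly integrable under $p$ for $\lambda\ge1$. It is bounded above. Let $\bar\rho$ be the average of $\rho$ over the cubes of a grid of mesh $1/\lambda$. Then $\rho_\lambda\ge c_k\bar\rho$, with $c_k>0$ depending only on $k$. For $s=1/(k+2)$, H\"older's inequality gives
\[
 \int\rho\,\bar\rho^{-s}=\int\bar\rho^{1-s}
 \le\Big(\int(1+|x|)\,\bar\rho\Big)^{1-s}\Big(\int(1+|x|)^{-k-1}\Big)^s.
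\]
This is bounded, since $p$ has a finite first moment. So $\rho_\lambda^{-s}$ is bounded in $L^1(p)$, which gives the uniform integrability.
\end{proof}

\subsection{Future work: other geometries}

The proof of Theorem~\ref{simulation} uses the fact that a short channel may make long jumps with small probability. It does not apply to channels that are short for the $\infty$-Wasserstein distance. There are fewer such channels, so there may be more divergences.

\begin{question}
What are the additive divergences when \eqref{chain} is required only for channels that are short for the $\infty$-Wasserstein distance?
\end{question}

\appendix
\section{Finite approximations}\label{app}

\begin{proof}[Proof of Lemma~\ref{approx}]
For $x\in C[0,1]$, truncate the values $x(j/k)$ to $[-k,k]$ and let $\pi_kx$ be their piecewise linear interpolation. The map $\pi_k$ is short, $\|\pi_kx\|\le\|x\|$, and $\pi_kx\to x$. Its range is a cube in a subspace isometric to $\R^{k+1}$ with the maximum norm.

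In that subspace let $\nu_s$ be uniform on the cube of radius $1/k$ around $s$. The total variation norm of $\nu_s-\nu_{s'}$ is at most $C_k\|s-s'\|$, for some $C_k\ge1$. Let $\psi$ be rounding to a lattice so fine that points move by at most $1/(kC_k)$. For short $\varphi$, write $\varphi\circ\psi=\varphi+(\varphi\circ\psi-\varphi)$ to obtain
\[
 \Big|\int\varphi\circ\psi\,\mathrm d(\nu_s-\nu_{s'})\Big|\le\Big(1+\frac1k\Big)\|s-s'\|.
\]
So $x\mapsto\psi\circ\nu_{\pi_kx}$ is a $(1+1/k)$-Lipschitz channel into a finite set $S_k$, which we may take to contain $0$. Choose a distribution $u_k$ of full support on $S_k$ with mean norm at most one, and put
\[
 (T_k)_x=\frac{k}{k+1}\,\psi\circ\nu_{\pi_kx}+\frac1{k+1}\,u_k.
\]
This channel is short, and its values have full support. Finally,
\[
 W\big((T_k)_x,\delta_x\big)\le\|\pi_kx-x\|+\frac2k+\frac{1+\|x\|}{k+1},
\]
so $T_k\circ p\to p$ by dominated convergence.
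\end{proof}

\end{document}
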